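# Sharp rates in the homogenization of quasilinear parabolic systems with singular drift and reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delarue (2004) proved pointwise homogenization, without a rate, for quasilinear parabolic systems with periodic coefficients, drift and reaction of size $1/\varepsilon$, and a further nonlinearity that is only continuous and one-sided Lipschitz in the unknown. Under weaker hypotheses we determine the optimal rate in the supremum norm. If this nonlinearity has modulus of continuity $\omega$, the error is $O(\delta)$, where $\delta^2=\varepsilon\,\omega(\delta)$. For every $\omega$ this rate is attained by a system of two equations. For a single equation the rate is always $O(\varepsilon)$. We also prove a uniform Lipschitz bound and a pointwise corrector estimate for the gradient.

## 1. Introduction

We study $u^\varepsilon:[0,T]\times\mathbb R^d\to\mathbb R^N$ solving
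$$
\partial_tu^\varepsilon=a(\xi,u^\varepsilon):D^2u^\varepsilon+\tfrac1\varepsilon b(\xi,u^\varepsilon)\cdot Du^\varepsilon+\tfrac1\varepsilon e(\xi,u^\varepsilon)+F(\xi,u^\varepsilon,Du^\varepsilon),\qquad u^\varepsilon(0)=H. \tag{1}
$$
Here $\xi=x/\varepsilon$, the coefficients are $\mathbb Z^d$-periodic in $\xi$, and $H$ is bounded and Lipschitz. A *solution* is bounded and continuous, has bounded gradient, and lies in $W^{1,2}_{q,\rm loc}((0,T]\times\mathbb R^d)$ for all $q<\infty$.

### Known results

Semilinear problems of this kind were homogenized in [BHP, P], and quasilinear ones with smooth coefficients in [BH]. Delarue [D, Theorem (HP)] proved pointwise convergence for (1), and a mean-square corrector result along the associated diffusion [D, Theorem (PHP)]. Qualitative extensions to degenerate and random media are in [SRP, DR].

Quantitative results are known for related problems.

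- For linear elliptic equations with a centered drift of size $1/\varepsilon$, Jing and Zhang [JZ], improving on [BLP], obtained an $O(\varepsilon)$ rate in $L^\infty$ and uniform Lipschitz bounds.
- Geng and Shen [GS] proved uniform Lipschitz bounds for linear parabolic systems in divergence form.
- Rates for linear parabolic equations with large lower-order terms are in [Z, S].
- Rates for semilinear slow–fast systems are proved and surveyed in [CW].

I know of no rate and no uniform gradient bound for (1) under Delarue's hypotheses.

### Assumptions

**(A1)** The matrix $a(\xi,y)$ is symmetric and positive definite. The map $y\mapsto a(\cdot,y)$ is $C^2$ into $C(\mathbb T^d)$. The maps $y\mapsto b(\cdot,y)$ and $y\mapsto e(\cdot,y)$ are $C^2$ into the bounded Borel functions on $\mathbb T^d$, with the supremum norm.

Let $L_y=a(\cdot,y):D^2+b(\cdot,y)\cdot D$ on $\mathbb T^d$, and let $\langle\cdot\rangle_y$ be the mean for its invariant probability measure. Let $\mathcal R_yh$ be the periodic solution of $-L_y\psi=h-\langle h\rangle_y$ with $\int\psi=0$.

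**(A2)** $\langle b(\cdot,y)\rangle_y=0$ and $\langle e(\cdot,y)\rangle_y=0$ for all $y$.

A *modulus* is a continuous concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)\ge r$.

**(A3)** $F$ is Borel, and there is a modulus $\omega$ such that, for every $R$ and all $|y|,|y'|,|p|,|p'|\le R$,
$$
|F(\xi,y,p)|\le C_R,\qquad |F(\xi,y,p)-F(\xi,y',p')|\le C_R\big(\omega(|y-y'|)+|p-p'|\big),
$$
$$
(y-y')\cdot\big(F(\xi,y,p)-F(\xi,y',p)\big)\le C_R|y-y'|^2 .
$$

Repeated indices are summed from $1$ to $d$, and $p=(p_1,\dots,p_d)$ with $p_j\in\mathbb R^N$. Set $\chi_0=\mathcal R_ye(\cdot,y)$, $\chi_j=\mathcal R_yb_j(\cdot,y)$, and
$$
\chi(\xi,y,p)=\chi_0+\chi_jp_j,\qquad P(\xi,y,p)=p+D_\xi\chi(\xi,y,p),
$$
$$
\alpha_{jk}=\operatorname{sym}\big(a_{jk}+2a_{ik}\partial_{\xi_i}\chi_j+\chi_jb_k\big),\qquad 
B(\xi,y,p,p')=2a_{ik}(\partial_y\partial_{\xi_i}\chi)\,p'_k-(\partial_y\chi)\,e .
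$$
The homogenized system is
$$
\partial_tu=\bar a(u):D^2u+\bar F(u,Du),\qquad u(0)=H, \tag{2}
$$
where $\bar a(y)=\langle\alpha(\cdot,y)\rangle_y$ and $\bar F(y,p)=\langle F(\cdot,y,P)+B(\cdot,y,p,P)\rangle_y$, with $P=P(\cdot,y,p)$.

### New results

Let $\delta_\omega(\varepsilon)$ be the unique positive root of
$$
\delta^2=\varepsilon\,\omega(\delta).
$$
Then $\varepsilon\le\delta_\omega(\varepsilon)=o(\sqrt\varepsilon)$, and $\varepsilon\omega(r)\le r^2$ for $r\ge\delta_\omega(\varepsilon)$.

**Theorem 1.** *Assume (A1)–(A3), and let $u$ be a solution of (2) on $[0,T]$. Put $\delta=\varepsilon$ if $N=1$, and $\delta=\delta_\omega(\varepsilon)$ if $N\ge2$. For all small $\varepsilon$, system (1) has a unique solution, and:*

1. $\|u^\varepsilon-u\|_{L^\infty([0,T]\times\mathbb R^d)}\le C\delta$.
2. $\|Du^\varepsilon\|_{L^\infty([0,T]\times\mathbb R^d)}\le C$.
3. *For every $\gamma\in(0,1)$, at every $(t,x)$ with $t>0$,*
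$$
|Du^\varepsilon-P(x/\varepsilon,u,Du)|\le C_\gamma\Big(\sqrt{\delta\,\omega(\delta)}+\delta/\sqrt t\Big)^{\gamma}.
$$

*The constants do not depend on $\varepsilon$.*

**Theorem 2.** *For every modulus $\omega$ there is a system with $d=1$, $N=2$, $T=1$, satisfying (A1)–(A3) and all the hypotheses of [D], such that*
$$
\limsup_{\varepsilon\to0}\ \|u^\varepsilon-u\|_\infty/\delta_\omega(\varepsilon)>0 .
$$

For $N=1$ the rate $\varepsilon$ is attained by $u^\varepsilon=\varepsilon(1-\exp(-4\pi^2t/\varepsilon^2))\cos(2\pi x/\varepsilon)$. This solves (1) with $d=1$, $a=1$, $e=4\pi^2\cos2\pi\xi$ and $b=F=H=0$. The optimal rates are therefore as follows.

| Case | Optimal rate |
|---|---|
| One equation | $\varepsilon$ |
| System, $F$ locally Lipschitz in $y$ | $\varepsilon$ |
| System, $F$ locally $\vartheta$-Hölder in $y$ | $\varepsilon^{1/(2-\vartheta)}$ |
| System, $F$ only continuous in $y$ | $o(\sqrt\varepsilon)$, with an arbitrarily slow $o(1)$ factor |

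No logarithm is lost, although $H$ is only Lipschitz. I do not claim that part 3 of Theorem 1 is optimal.

**Comparison with [D].** Reverse time, take $a=\frac12\sigma\sigma^*$, and put $F(\xi,y,p)=c_j(\xi,y,p)p_j+f(\xi,y,p)$. Then Delarue's hypotheses $(\mathcal H.1)$–$(\mathcal H.8)$ imply (A1)–(A3). A single $\omega$ for all $R$ is obtained as a weighted sum of moduli on balls.

By (3) below, (2) is his limit system, which he proves has a solution. So Theorem 1 covers every system in [D]. It also removes all growth conditions, provided the limit solution exists. In $\xi$, it needs only continuity of $a$ and measurability of $b,e,F$.

Theorem 1 also strengthens part 2 of his Theorem (PHP). His forward–backward processes satisfy $Y_s=u^\varepsilon(T-s,X_s)$ by [D, (2.2)], and hence $Z_s=Du^\varepsilon(T-s,X_s)$ by the Itô–Krylov formula. Thus $Z$ is bounded uniformly in small $\varepsilon$, and parts 1 and 3 replace convergence in mean square by explicit almost sure bounds.

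**Method.** Following [P, D], we evaluate the correctors at $u^\varepsilon$ itself. Steklov smoothing at scale $\varepsilon$, as in [ZP], turns the leading errors into lattice differences. The main step, Proposition 3, shows that inverting the oscillating operator on such differences gains a factor $\varepsilon$. Its proof combines a Levi-type parametrix with a compactness argument in the spirit of [AL].

## 2. Preliminaries

Write $z=(t,x)$, $Q_r(z)=(t-r^2,t]\times(x+(-r,r)^d)$, and $[g]_{q,Q}=(|Q|^{-1}\int_Q|g|^q)^{1/q}$.

We use the following classical facts about scalar uniformly parabolic equations with bounded coefficients [Ar, K, L].

- In nondivergence form, we use the weak and strong maximum principles, the Aleksandrov–Krylov estimate, and the Krylov–Safonov Hölder estimate.
- If the leading coefficient is uniformly continuous, we also use interior $W^{1,2}_q$ estimates and solvability of the Cauchy problem.
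- The mean oscillation of $Df$ on $Q_r$ is at most $Cr\,[|D^2f|+|\partial_tf|]_{1,Q_r}$. If $f\in W^{1,2}_q$ with $q>d+2$, then $Df$ is parabolically Hölder with exponent $1-(d+2)/q$.
- For $\partial_t-\operatorname{div}(AD\,\cdot)$ with $A$ Hölder, interior $L^q$ gradient estimates hold. For $t-s\le1$, the fundamental solution ($j=0$) and its gradient in either space variable ($j=1$) are bounded by $C(t-s)^{-(d+j)/2}\exp(-c|x-x'|^2/(t-s))$.

**Cell problems.** For $q>d$, consider $(\psi,c)\mapsto-L_y\psi+c$ from $\{\psi\in W^{2,q}(\mathbb T^d):\int\psi=0\}\times\mathbb R$ to $L^q(\mathbb T^d)$. It is Fredholm of index zero, and injective by the strong maximum principle. Its inverse $h\mapsto(\mathcal R_yh,\langle h\rangle_y)$ is therefore $C^2$ in $y$ in operator norm. The strong maximum principle also gives $\langle h\rangle_y>0$ for $0\le h\not\equiv0$.

Hence $\chi_0$, $\chi_j$ and $\chi_{jk}:=\mathcal R_y\alpha_{jk}(\cdot,y)$ are $C^2$ in $y$ with values in every $W^{2,q}$, and so in $C^1$. For $\zeta\in\mathbb R^d\setminus\{0\}$ and $\psi=\zeta_j\chi_j$, the identity $\langle L_y\psi^2\rangle_y=0$ gives
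$$
\bar a(y)\zeta\cdot\zeta=\langle a(\zeta+D\psi)\cdot(\zeta+D\psi)\rangle_y>0. \tag{3}
$$

**Chain rule.** For a bounded $Y\in W^{1,2}_{q,\rm loc}$ with bounded gradient, put
$$
\mathcal L=\mathcal L_Y=\partial_t-a(\xi,Y):D^2-\varepsilon^{-1}b(\xi,Y)\cdot D .
$$
If $\psi(\xi,y)$ has the regularity of $\chi_j$, then
$$
\mathcal L[\varepsilon\psi(\xi,Y)]=-\varepsilon^{-1}L_y\psi+\varepsilon\psi_y\mathcal LY-2a_{ik}\psi_{\xi_iy}D_kY-\varepsilon a_{ik}\psi_{yy}[D_iY,D_kY], \tag{4}
$$
with the right side evaluated at $y=Y$. To justify this, mollify $\psi$ in $\xi$ and use Sobolev embedding in $y$, which gives $D_\xi^2\psi\in L^q_\xi(C_{y,\rm loc})$.

**Mollifier.** Let $\mathbf e_0,\dots,\mathbf e_d$ be the standard basis of $\mathbb R^{1+d}$. Take $0\le\phi^0\in C_c^\infty((0,1)^{1+d})$ of integral one, and set $\phi=\phi^0*1_{[0,1]^{1+d}}$. Then
$$
\partial_i\phi=\varphi_i-\varphi_i(\cdot-\mathbf e_i),\qquad 0\le i\le d, \tag{5}
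$$
where both terms are smooth and supported in $(0,2)^{1+d}$. We write $\phi_r(t,x)=r^{-d-2}\phi(t/r^2,x/r)$. In the order $|\beta|$ of a derivative $\partial^\beta$, time derivatives count twice.

## 3. A linear estimate

Fix a slab $S=(t_0,t_1]\times\mathbb R^d$. Sources and solutions on $S$ are extended by zero to $t\le t_0$. Put
$$
\rho(t)=(t-t_0+\varepsilon^2)^{1/2},\qquad \|g\|_*=\sup_{z\in S}\rho(t)\,[g]_{q,Q_{\rho(t)/4}(z)} ,
$$
so that $\|g\|_*\le\rho(t_1)\|g\|_\infty$. Define
$$
\Delta_0G=G-G(\cdot-\varepsilon^2\mathbf e_0),\qquad \Delta_iG=G-G(\cdot-\varepsilon\mathbf e_i)\quad(1\le i\le d).
$$
Let $\mathcal L^{-1}g$ denote the bounded solution of $\mathcal Lv=g$ with $v(t_0)=0$. It is unique by the maximum principle.

**Proposition 3.** *Let $R>0$. For every sufficiently large $q$ there are $\mu_0,C>0$, depending only on $a,b,R,q$ and the dimensions, with the following property. Suppose that on $S$*
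$$
|Y|\le R,\quad |Y(z)-Y(z')|\le M'\big(|x-x'|+|t-t'|^{1/2}\big),\quad \varepsilon|\mathcal LY|\le M',\quad M'\rho(t_1)\le\mu_0 .
$$
*Then the following solutions exist whenever the norms on the right are finite.*

*(a) $v=\mathcal L^{-1}g$ satisfies $|v|\le C\rho\|g\|_*$ and $|Dv|\le C\|g\|_*$.*

*(b) $v=\mathcal L^{-1}\sum_{i=0}^d\Delta_iG_i$ satisfies, with $\gamma=1-(d+2)/q$,*
$$
\|v\|_\infty+\|Dv\|_*\le C\varepsilon\|G\|_*,\qquad |Dv|\le C(\varepsilon/\rho)^\gamma\|G\|_* .
$$

**Proof.** By scaling and time translation, take $\varepsilon=1$ and $t_0=0$. Write $\mu$ for the rescaled $M'$, so that $\mu\sqrt{1+t_1}\le\mu_0\le1$. Extend $Y$ by $Y(0,\cdot)$ to negative times, and let $\ell=d+3$.

We choose parameters in this order: $n$ large, $\nu$ small, $q\ge\ell$ large, $K\ge16n$ large, and $\mu_0\le\nu$ small. In this proof $C$ is independent of all of them, while $C'$ may depend on $n,\nu,q,K$.

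**Step 1: an equivalent norm.** Put $r=r(t)=\frac14\sqrt{K^2+t}$ and
$$
\|g\|=\sup_{z\in S}r\,[g]_{q,Q_r(z)} .
$$
This norm is equivalent to $\|g\|_*$ with constants $C'$, and $\mu r\le K\mu_0$. For $\zeta\in\mathbb R^{1+d}$ with $\zeta_0\ge0$,
$$
r\,[g]_{q,Q_{3r}(z)}\le C\|g\|,\qquad \|g(\cdot-\zeta)\|\le C(1+\zeta_0/K^2)^{1/2}\|g\|. \tag{6}
$$
Indeed, cover the part of the relevant box lying in $S$ by boxes $Q_{r(s)}(s,x')$ with bounded overlap. The ratio $r(t)/r(s)$ is at most $C$ in the first case, and at most $C(1+\zeta_0/K^2)^{1/2}$ in the second.

For $j=0,1$ we also have
$$
\int_0^t\!\!\int(t-s)^{-(d+j)/2}\exp\Big(-\frac{c|x-x'|^2}{t-s}\Big)|g(s,x')|\,dx'ds\le Cr^{1-j}\|g\|. \tag{7}
$$
For $t-s\le r^2$, use Hölder's inequality with exponent $\ell>d+2$ on spatial translates of $Q_r(z)$. For $t-s>r^2$, the kernel is at most $Cr^{-d-j}\exp(-c|x-x'|^2/(16r^2))$. Summing over dyadic values of $r(s)$ gives $\int_0^t\int_{|x'-x''|<r}|g|\le Cr^{d+1}\|g\|$ for every $x''$, and (7) follows.

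**Step 2: the resolvent.** Let $\mathcal G=(\mathcal L+\nu)^{-1}$ and $J=\nu\mathcal G$. Then $J$ is a contraction on $L^\infty$. With $\kappa=c\nu$ and $c$ small, put
$$
\mathcal M_sg(z)=\Big(\int_{\zeta_0\ge0}\exp(-\kappa|\zeta|)\,|g(z-\zeta)|^s\,d\zeta\Big)^{1/s}.
$$
We claim that
$$
|\mathcal Gg|+|D\mathcal Gg|\le C_\nu\mathcal M_\ell g. \tag{8}
$$
First let $g$ be supported in a unit cell centered at $z_1$. Solve the Cauchy problem for two units of time, and cut the solution off outside a neighborhood of the cell. The remaining source is supported near the cell and bounded by $C\|g\|_{L^\ell}$.

The function $\psi=\exp(-\kappa\sqrt{1+|z-z_1|^2})$ satisfies $(\mathcal L+\nu)\psi\ge\nu\psi/2$. Hence $|\mathcal Gg|\le C_\nu\|g\|_{L^\ell}\psi$. Now sum over cells and use Hölder's inequality, noting that $\mathcal Gg(z)$ depends only on earlier times. Interior estimates then bound the gradient. This proves (8).

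By Fubini's theorem and (6),
$$
\|\mathcal M_qg\|\le C\Big(\int_{\zeta_0\ge0}\exp(-\kappa|\zeta|)(1+\zeta_0/K^2)^{q/2}d\zeta\Big)^{1/q}\|g\|\le C\|g\|, \tag{9}
$$
provided $q$, and then $K$, are large. Also $\mathcal M_\ell g\le C'\mathcal M_qg\le C'r^{-\gamma}\|g\|$, by (6). Together with interior estimates on unit boxes, this gives
$$
|\mathcal Gg|+|D\mathcal Gg|\le C'r^{-\gamma}\|g\|,\qquad \|D\mathcal Gg\|+\|D^2\mathcal Gg\|\le C'\|g\|. \tag{10}
$$

**Step 3: $Jg$ is nearly constant at scale $n$.** We first recall why a bounded solution $h$ of $\partial_th=L_yh$ on $(-\infty,0]\times\mathbb R^d$ is constant. The argument is the classical one of Choquet and Deny.

Suppose that $\sup\Delta_ih=m>0$. Translate along a maximizing sequence, using lattice vectors in space, and pass to a limit. This gives a bounded solution $\tilde h$ for which $\Delta_i\tilde h$ attains its maximum $m$ at time $0$. By the strong maximum principle $\Delta_i\tilde h\equiv m$, which contradicts boundedness. The same applies to $-h$. So $h$ is periodic in all variables, attains its maximum, and is constant.

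Let $\Psi=\phi*\phi*\phi_n$. If $\nu$ is small and $\mu\le\nu$, then
$$
\|Jg-\Psi*Jg\|_\infty\le n^{-1}\|g\|_\infty .
$$
Otherwise take counterexamples with $\nu\to0$ and $\|g\|_\infty=1$, and translate the bad points into $\{0\}\times[0,1]^d$. Since $|Jg|\le1$ and $|\mathcal LJg|\le2\nu$, a subsequence converges locally uniformly to a nonconstant bounded solution of $\partial_th=L_yh$ for some $y$. This is impossible.

We transfer these $L^\infty$ bounds to our norm. Let $(\mathcal A,\theta)$ be either $(J,1)$ or $(J-\Psi*J,\,1/n)$. Fix $z$, put $\lambda=\mathcal M_qg(z)$, and split $g$ according to whether $|g|\le2\lambda$. Applying (8) to the large part gives
$$
|\mathcal Ag(z)|\le2\theta\lambda+C_{n,\nu}2^{1-q/\ell}\lambda\le3\theta\,\mathcal M_qg(z)
$$
for large $q$. By (9),
$$
\|Jg\|\le C\|g\|,\qquad \|Jg-\Psi*Jg\|\le Cn^{-1}\|g\|. \tag{11}
$$

**Step 4: the averaged operator.** Let $A=\bar a(Y)$ and $\bar{\mathcal L}=\partial_t-\operatorname{div}(AD\,\cdot)$. Since $\mu\sqrt{t_1}\le1$, the Gaussian bounds hold throughout $S$, by scaling. So (7) gives
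$$
|\bar{\mathcal L}^{-1}f|\le Cr\|f\|,\qquad |D\bar{\mathcal L}^{-1}f|\le C\|f\|,\qquad |\bar{\mathcal L}^{-1}\operatorname{div}\Phi|\le C\|\Phi\|. \tag{12}
$$
We claim that $Z=\bar{\mathcal L}^{-1}\operatorname{div}\Phi$ also satisfies
$$
\|DZ\|\le C'\|\Phi\|,\qquad \|\partial^\beta\phi_n*Z\|\le Cn^{-1}\|\Phi\|\quad(|\beta|=2,3). \tag{13}
$$
The first bound is the interior $L^q$ gradient estimate, combined with (6) and (12).

For the second, fix $z$, freeze $A_0=A(z)$, and put $\tilde\Phi=\Phi+(A-A_0)DZ$. For small $\mu_0$,
$$
r\,[\tilde\Phi]_{q,Q_{2r}(z)}\le(C+C'\mu_0)\|\Phi\|\le C\|\Phi\| .
$$
Let $\Gamma_0$ be the heat kernel of $A_0$, and let $Z_1=D_i\Gamma_0*(1_{Q_{2r}(z)}\tilde\Phi_i)$. By Hölder's inequality, $|Z_1|\le C\|\Phi\|$. The function $Z-Z_1$ solves the homogeneous constant-coefficient equation in $Q_{2r}(z)$. Hence $|\partial^\beta(Z-Z_1)|\le Cr^{-2}\|\Phi\|$ on $Q_{3r/2}(z)$.

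Moreover $\|\partial^\beta\phi_n*D\Gamma_0\|_{L^1}\le Cn^{1-|\beta|}$, since this kernel decays with parabolic degree $d+1+|\beta|>d+2$. Young's inequality handles $Z_1$, and (13) follows because $r\ge4n$.

**Step 5: adding correctors.** Given $h$, define
$$
V=\bar{\mathcal L}^{-1}(\phi*h),\qquad W=\phi*\phi_n*V,\qquad 
\mathcal Th=W+\chi_j(x,Y)D_jW+\chi_{jk}(x,Y)D_{jk}W .
$$
Put $\mathcal D(z)=[DV]_{1,Q_{4n}(z)}$. Then
$$
|\mathcal Th-W|+|D\mathcal Th|\le C'\mathcal D,\qquad \|\mathcal D\|\le C\|DV\|,\qquad \mathcal D\le C'r^{-\gamma}\|DV\|. \tag{14}
$$
By (4), $\mathcal L\chi_j=b_j+O(\mu)$ and $\mathcal L\chi_{jk}=\alpha_{jk}-A_{jk}+O(\mu)$. The product rule gives
$$
\mathcal L\mathcal Th=\partial_tW-A:D^2W+\sum_{|\beta|=2,3}c_{\beta j}(x,Y)\,\partial^\beta D_jW+O(C'\mu\mathcal D).
$$
The coefficients $c_{\beta j}(\xi,y)$ are periodic in $\xi$, bounded by $C$, and $C$-Lipschitz in $y$. Convolving the equation for $V$ gives
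$$
\partial_tW-A:D^2W-\Psi*h=\int D_i(\phi*\phi_n)(z-z')\big(A_{ij}(z')-A_{ij}(z)\big)D_jV(z')\,dz' ,
$$
which is also $O(C'\mu\mathcal D)$. Therefore
$$
\mathcal L\mathcal Th=\Psi*h+\sum_{|\beta|=2,3}c_{\beta j}\,\big(\phi*\partial^\beta\phi_n*D_jV\big)+O(C'\mu\mathcal D). \tag{15}
$$

**Step 6: proof of (a).** Take $h=Jg$ and set $\mathcal Kg=\mathcal Gg+\mathcal Th$. By (11) and (12), $|V|\le Cr\|g\|$ and $|DV|\le C\|g\|$. Also
$$
\bar{\mathcal L}D_jV=\operatorname{div}\big((\phi*h)\mathbf e_j+D_jA\,DV\big),
$$
and the field on the right has norm at most $C\|g\|$, since $|DA|\le C\mu$. So (13) applies to $D_jV$.

As $\mathcal L\mathcal Gg=g-h$, estimates (11), (13) and (15) give
$$
\|\mathcal L\mathcal Kg-g\|\le(C/n+C'\mu_0)\|g\|\le\tfrac12\|g\| .
$$
Thus $\mathcal L\mathcal K$ is invertible by a Neumann series, and $\mathcal L^{-1}=\mathcal K(\mathcal L\mathcal K)^{-1}$. The bounds in (a) follow from (10) and (14).

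**Step 7: proof of (b).** Take $h_i=JG_i$ and $h=\sum_{i=0}^d\Delta_ih_i$, and set
$$
\mathcal K'G=\sum_{i=0}^d\Delta_i\mathcal GG_i+\mathcal Th .
$$
We have $\phi*\Delta_ih_i=\partial_i\Phi_i$ for each $i$, where $\Phi_i=\int_0^1(\phi*h_i)(\cdot-s\mathbf e_i)\,ds$. Hence
$$
V=\Phi_0+\bar{\mathcal L}^{-1}\operatorname{div}\big((\Phi_1,\dots,\Phi_d)+AD\Phi_0\big).
$$
By (6) and (11)–(13),
$$
|V|\le C\|G\|,\qquad \|DV\|\le C'\|G\|,\qquad \|\partial^\beta\phi_n*V\|\le Cn^{-1}\|G\|\quad(|\beta|=2,3).
$$
By (10) and (14), $\mathcal K'G$ therefore satisfies all the bounds claimed for $v$ in (b).

By periodicity, a shift by $\mathbf e_i$ changes $a(x,Y)$, $b(x,Y)$ and $c_{\beta j}(x,Y)$ by $O(\mu)$. So, by (10), $\mathcal L\Delta_i\mathcal GG_i$ equals $\Delta_i(G_i-h_i)$ up to an error of norm at most $C'\mu\|G\|$.

By (5), each term of the sum in (15) has the form $c_{\beta j}\Delta_j(\varphi_j*\partial^\beta\phi_n*V)$. Moving $c_{\beta j}$ inside $\Delta_j$ produces an error of the same size. Thus
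$$
\mathcal L\mathcal K'G=\sum_{i=0}^d\Delta_i(G-\mathcal EG)_i+EG,\qquad \|EG\|\le C'\mu\|G\|,
$$
where, with $c_{\beta0}=0$ and no sum over $i$,
$$
(\mathcal EG)_i=h_i-\Psi*h_i-\sum_\beta c_{\beta i}\,(\varphi_i*\partial^\beta\phi_n*V) .
$$
We have $\|\mathcal EG\|\le Cn^{-1}\|G\|\le\frac12\|G\|$. With $\tilde G=(I-\mathcal E)^{-1}G$, the required solution is $v=\mathcal K'\tilde G-\mathcal L^{-1}E\tilde G$. By (a) and $\mu r\le K\mu_0$, the last term is bounded by $C'\|G\|$ and its gradient by $C'r^{-1}\|G\|$. This proves (b). ∎

## 4. Proof of Theorem 1

Let $R=\|u\|_\infty+1$, and fix $q$ as in Proposition 3. We work under a gradient bound $M$, which is chosen in Step 6. From now on $C_0$ is independent of $M$, while $C$ may depend on $M$. We take $\varepsilon$ small depending on $M$.

**Step 1: regularity of $u$, and uniqueness.** Compare $u$ with the mollification of $u(s,\cdot)$ at scale $\sqrt{t-s}$. The maximum principle gives $|u(t,x)-u(s,x)|\le C_0\sqrt{t-s}$.

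Put $\Lambda_0=1+|D^2u|+|\partial_tu|$. The interior estimate for $u-u(z)$ then gives
$$
[\Lambda_0]_{q,Q_r(z)}\le C_0/r\qquad\text{whenever }4r^2\le t. \tag{16}
$$

The same bounds hold for any two solutions $v,v'$ of (1), with constants depending on $\varepsilon,v,v'$. By (A3) and ellipticity,
$$
\mathcal L_v|v-v'|^2\le C(1+|D^2v'|)|v-v'|^2 .
$$
Let $m(t)=\sup_{[0,t]\times\mathbb R^d}|v-v'|^2$. The rescaled Aleksandrov–Krylov estimate gives $m(t)\le m(t/2)+C\sqrt t\,m(t)$. So $m(t)\le\frac32m(t/2)$ for small $t$. Since $m(t)\le Ct$, iteration gives $m(t)=0$ for small $t$. Repeating the argument proves uniqueness.

**Step 2: a truncated problem.** In $a,b,e,F$, replace the arguments $y$ and $p$ by their projections onto $\{|y|\le R\}$ and $\{|p|\le M\}$.

The resulting system has a solution $Y$. To construct it, delay these arguments by a time $\tau$, using the value $H$ at negative times, and solve the resulting linear problems successively. Barriers and the Krylov–Safonov estimate give Hölder bounds independent of $\tau$. The $W^{1,2}_q$ estimates then allow passage to the limit $\tau\to0$. They also show that $Y$ and $DY$ are uniformly continuous for $t\ge\varepsilon^2$.

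For small $\varepsilon$ the source is bounded by $C_0/\varepsilon$. We claim that
$$
|Y-H|\le C_0\sqrt t,\qquad |DY|\le C_0\qquad(0<t\le49\varepsilon^2). \tag{17}
$$
The first bound follows by comparison with $H$ mollified at scale $r=\sqrt t$. For the second, rescale $Q_r(t,x)$ to unit size. Then $(Y-H(x))/r$ is bounded by $C_0$ and solves an equation whose drift and source are bounded by $C_0$. The Krylov–Safonov estimate gives the leading coefficient a fixed modulus of continuity, and the $W^{1,2}_q$ estimate bounds the gradient.

Take $M>C_0$. Let $T^*\le T$ be the largest time up to which $|Y|\le R$ and $|DY|\le M$. Then $T^*\ge49\varepsilon^2$, and $Y$ solves (1) on $[0,T^*]$. Steps 3–6 take place on this interval, with $\mathcal L=\mathcal L_Y$.

**Step 3: the first-order expansion.** For smooth $f$ with $|Df|\le C$, formula (4) and $\mathcal LY=e/\varepsilon+F$ give
$$
\begin{aligned}
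\mathcal L\big(Y-f-\varepsilon\chi(\xi,Y,Df)\big)={}&\alpha(\xi,Y):D^2f-\partial_tf+F(\xi,Y,DY)+B(\xi,Y,Df,DY)\\
&-\varepsilon\chi_j(\partial_t-a:D^2)D_jf+O\big(\varepsilon(1+|D^2f|)\big).
\end{aligned} \tag{18}
$$

First take $f$ to be $Y(s,\cdot)$ mollified at scale $r=\sqrt{t-s}$. If $r\ge\varepsilon$, the right side of (18) is $O(1/r)$. If $r<\varepsilon$, we have directly $\mathcal L(Y-f)=O(1/r)$. In both cases the maximum principle gives
$$
|Y(t,x)-Y(s,x)|\le C\sqrt{t-s}. \tag{19}
$$
So there is $r_0=r_0(M)>0$ such that Proposition 3 applies on every slab with
$$
36\varepsilon^2\le t_0<t_1\le T^*,\qquad \varepsilon\le r:=\sqrt{t_1-t_0}\le r_0 . \tag{20}
$$
Its constants are of type $C_0$. We will decrease $r_0$ as needed.

Put $\bar u=\phi_\varepsilon*u$ and $\Lambda(z)=[\Lambda_0]_{1,Q_{2\varepsilon}(z)}$. Apply (16) with the radii $2\varepsilon$ and $\rho(t)/4+2\varepsilon$. On every slab (20) we get
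$$
1\le\Lambda\le C_0/\varepsilon,\qquad \|\Lambda\|_*\le C_0 . \tag{21}
$$
Let $U_1=\bar u+\varepsilon\chi(\xi,Y,D\bar u)$. By (18) and (21),
$$
|U_1-u|\le C_0\varepsilon,\qquad |DU_1|\le C_0,\qquad |\mathcal L(Y-U_1)|\le C_0\Lambda+C. \tag{22}
$$

**Step 4: the error equation.** A prime denotes evaluation at $z'$, and $P'=P(\xi,u',Du')$. Define
$$
g(\xi,z')=\alpha(\xi,u'):D^2u'-\partial_tu'+F(\xi,u',P')+B(\xi,u',Du',P').
$$
Then $|g|\le C\Lambda_0'$, and equation (2) says that $\langle g(\cdot,z')\rangle_{u'}=0$. Put $\psi(\cdot,y,z')=\mathcal R_yg(\cdot,z')$ and
$$
U_2(z)=\varepsilon^2\int\phi_\varepsilon(z-z')\,\psi(\xi,Y(z),z')\,dz',\qquad w=Y-U_1-U_2 .
$$
Here $\xi=x/\varepsilon$ is held fixed in the integral, so $F$ is never differentiated. We have
$$
|U_2|\le C\varepsilon,\qquad D(U_1+U_2)=P(\xi,Y,D\bar u)+O(\varepsilon\Lambda), \tag{23}
$$
and $Y(z)-u'=w(z)+O(\varepsilon)$ on the support of $\phi_\varepsilon(z-\cdot)$. By the mean oscillation inequality of Section 2,
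$$
\int\phi_\varepsilon(z-z')\big(|D\bar u(z)-Du'|+|DY(z)-P'|\big)dz'\le C\big(|Dw|+|w|+\varepsilon\Lambda\big). \tag{24}
$$

Write $\mathrm{Err}$ for any term bounded by $C\Lambda(|w|+\varepsilon)+C|Dw|$, and set
$$
\mathcal N(z)=\int\phi_\varepsilon(z-z')\big(F(\xi,Y(z),P')-F(\xi,u',P')\big)dz'.
$$
The functions $\alpha$ and $B$ are locally Lipschitz in all variables except $\xi$, and $F$ is locally Lipschitz in $p$. So (18) and (24) give
$$
\mathcal L(Y-U_1)=\int\phi_\varepsilon(z-z')g(\xi,z')\,dz'+\mathcal N-\varepsilon\chi_j(\partial_t-a:D^2)D_j\bar u+\mathrm{Err}. \tag{25}
$$
By (4),
$$
\mathcal L[\varepsilon^2\psi(\xi,Y,z')]=g(\xi,z')-\langle g(\cdot,z')\rangle_Y+O(\varepsilon\Lambda_0'),
$$
and $|\langle g(\cdot,z')\rangle_Y|\le C\Lambda_0'|Y-u'|$. Hence the part of $\mathcal LU_2$ in which no derivative falls on $\phi_\varepsilon$ cancels the first integral in (25), up to $\mathrm{Err}$.

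Up to $O(\varepsilon\Lambda)$, the rest of $\mathcal LU_2$ is a finite sum of terms
$$
\int(\partial^\beta\phi)_\varepsilon(z-z')\,k(\xi,Y(z),z')\,dz',\qquad \beta\ne0,\qquad |k|+|\partial_yk|\le C\Lambda_0',
$$
with $k$ periodic in $\xi$. The third term of (25) also has this form, once $D_j$ is placed on the mollifier.

By (5), $(\partial^\beta\phi)_\varepsilon$ is $\Delta_i$ of a smooth kernel for some $i$. By periodicity, (19) and $|DY|\le M$, moving $\Delta_i$ outside the integral costs $O(\varepsilon\Lambda)$. We conclude that
$$
\mathcal Lw=\mathcal N+\sum_{i=0}^d\Delta_iG_i+\mathrm{Err},\qquad |G_i|\le C\Lambda . \tag{26}
$$

**Step 5: the rate.** On a slab (20), let $v=\mathcal L^{-1}\sum_i\Delta_i(1_SG_i)$. By (21) and Proposition 3(b),
$$
\|v\|_\infty+\|Dv\|_*\le C\varepsilon,\qquad |Dv|\le C(\varepsilon/\rho)^\gamma . \tag{27}
$$
Put $\tilde w=w-v$ and $\tilde\Lambda=\Lambda+|Dv|/\varepsilon$. Then $\|\tilde\Lambda\|_*\le C$, and for $t>t_0+\varepsilon^2$,
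$$
|\mathcal L\tilde w-\mathcal N|\le C\tilde\Lambda(|\tilde w|+\varepsilon)+C|D\tilde w|. \tag{28}
$$

In the integral defining $\mathcal N$, let $k=Y(z)-u'$, and let $F_*$ be the difference of the two values of $F$. We have $|k-\tilde w|\le C_1\varepsilon$ for some $C_1\ge1$. Suppose that $|\tilde w|\ge2C_1\delta$. Then $|k-\tilde w|\le|\tilde w|/2$ and $|k|\ge\delta$.

- If $N\ge2$, then (A3) and the definition of $\delta_\omega$ give
$$
\tilde w\cdot F_*\le C|k|^2+C\varepsilon\,\omega(|k|)\le C|\tilde w|^2 .
$$
- If $N=1$, then $0<\tilde w/k\le2$, so $\tilde wF_*=(\tilde w/k)\,kF_*\le C\tilde w^2$.

Now use (28) and $\mathcal L|\tilde w|^2=2\tilde w\cdot\mathcal L\tilde w-2a_{ij}D_i\tilde w\cdot D_j\tilde w$. The last term absorbs $C|\tilde w||D\tilde w|$. Thus
$$
\mathcal L|\tilde w|^2\le C_2\tilde\Lambda|\tilde w|^2\qquad\text{where }|\tilde w|\ge2C_1\delta\text{ and }t>t_0+\varepsilon^2 .
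$$
Let $m$ be the supremum of $|\tilde w|^2$ for $t_0+\varepsilon^2\le t\le t_1$, and let $\Theta=\mathcal L^{-1}\tilde\Lambda$. By Proposition 3(a), $0\le\Theta\le Cr_0$. The maximum principle gives
$$
|\tilde w|^2\le\|\tilde w(t_0+\varepsilon^2)\|_\infty^2+4C_1^2\delta^2+C_2m\Theta .
$$
For small $r_0$ the last term is at most $m/2$. Using (19), we obtain
$$
\sup_S|Y-u|\le C\big(\|Y(t_0)-u(t_0)\|_\infty+\delta\big).
$$
Start from (17) and iterate over at most $1+T/r_0^2$ slabs. This gives
$$
|Y-u|\le C\delta\qquad\text{on }[0,T^*]\times\mathbb R^d. \tag{29}
$$

**Step 6: a gradient bound independent of $M$.** Let $t_1\in[49\varepsilon^2,T^*]$, $t_0=\max(36\varepsilon^2,t_1-r_0^2)$ and $w_1=Y-U_1$. By (21) and (22), $\|\mathcal Lw_1\|_*\le C_0+Cr_0\le C_0$ for small $r_0$.

We also have $|w_1(t_0)|\le C_0r$. If $t_0=36\varepsilon^2$, this follows from (17). Otherwise $r=r_0$, and it follows from (29) for small $\varepsilon$.

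The maximum principle and Proposition 3(a) now give $|w_1|\le C_0r$ on the slab. Applying Proposition 3(a) to $r^{-2}(t-t_0)w_1$ gives $|Dw_1(t_1)|\le C_0$. With (17) and (22), this shows that $|DY|\le C_0$ up to time $T^*$.

Choose $M$ to be this constant plus one. For small $\varepsilon$ we then have $|Y|\le R-\frac12$ and $|DY|\le M-1$ up to time $T^*$. Uniform continuity forces $T^*=T$. Thus $u^\varepsilon=Y$ solves (1), and parts 1 and 2 are proved.

**Step 7: the gradient corrector.** By part 2, it suffices to treat $\gamma=1-(d+2)/q$ with $q$ arbitrarily large. Steps 3–5 hold for this $q$, with $r_0$ depending on $q$. Fix $(t_1,x)$ and put
$$
\sigma=\sqrt{\delta\omega(\delta)}+\delta/\sqrt{t_1},\qquad r=c\min\big(\sqrt{t_1},\sqrt{\delta/\omega(\delta)}\big),
$$
where $c\le\min(r_0,\frac12)$ is small. If $r\le4\delta$, then $\sigma\ge c/4$, and part 2 gives the claim.

Otherwise $\sigma\le1$, and the slab with $t_0=t_1-r^2$ satisfies (20). On it, $|\tilde w|\le C\delta$ and $|\mathcal N|\le C\omega(\delta)$. By (28), the function $f=r^{-2}(t-t_0-\varepsilon^2)_+\tilde w$ satisfies
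$$
|\mathcal Lf|\le C\big(\delta r^{-2}+\omega(\delta)+\delta\tilde\Lambda+|Df|\big).
$$
Proposition 3(a) gives
$$
\|Df\|_\infty\le C\big(\delta/r+r\omega(\delta)+\delta+r\|Df\|_\infty\big).
$$
The last term is finite, and is absorbed for small $c$. Hence $|D\tilde w(t_1)|\le C\sigma$.

At time $t_1$, estimates (16) and (27) and the Hölder embedding give
$$
|Dv|+\varepsilon\Lambda+|D\bar u-Du|\le C(\varepsilon/r)^\gamma\le C\sigma^\gamma .
$$
Insert these bounds into $DY=D\tilde w+Dv+D(U_1+U_2)$, and use (23) and $|Y-u|\le C\delta\le C\sigma$. This proves part 3. ∎

## 5. Proof of Theorem 2

The example contains an oscillating rotation of speed $\omega(\delta)/\delta$. It acts on the corrector, which has size $\varepsilon$, and produces a mean force of size $\varepsilon\omega(\delta)/\delta=\delta$. The limit equation does not see this force.

Identify $\mathbb R^2$ with $\mathbb C$. Let $s(\xi)=\cos2\pi\xi$, $a=1$, $b=0$ and $e=4\pi^2s$. Choose $\delta_k\downarrow0$ with $A_k:=\omega(\delta_k)\le2^{-k}$, and put
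$$
\lambda_k=A_k/\delta_k\ge1,\qquad \varepsilon_k=\delta_k/\lambda_k .
$$
Then $\varepsilon_k\to0$ and $\delta_\omega(\varepsilon_k)=\delta_k$. Choose a bounded sequence $y_k$ such that the discs $B(y_k,9A_k)$ are disjoint.

**The nonlinearity.** Define continuous piecewise linear functions on $[0,\infty)$ as follows.

- $h_k(r)=\lambda_kr$ on $[0,2\delta_k]$. It decreases linearly to $0$ on $[2\delta_k,3\delta_k]$, and vanishes afterwards.
- $g_k=0$ on $[0,\delta_k]$, and $g_k(r)=3\lambda_k(r-\delta_k)$ on $[\delta_k,3\delta_k]$. It then decreases with slope $-1$ until it reaches $0$, and vanishes afterwards.

With $r=|y-y_k|$, put
$$
F_k(\xi,y)=\big(i\,s(\xi)h_k(r)-g_k(r)\big)\frac{y-y_k}{r},\qquad F=\sum_kF_k .
$$
Each $F_k$ vanishes outside $B(y_k,9A_k)$, and the series converges uniformly. By concavity of $\omega$,
$$
|F_k(\xi,y)-F_k(\xi,y')|\le C\min(A_k,\lambda_k|y-y'|)\le C\omega(|y-y'|).
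$$
At most two terms contribute to $F(\xi,y)-F(\xi,y')$, so $F$ has modulus $C\omega$. It is also bounded, and Lipschitz in $\xi$.

In the polar frame, the symmetric part of $D_yF_k$ is
$$
\begin{pmatrix}-g_k'&\frac s2(h_k'-h_k/r)\\[2pt] \frac s2(h_k'-h_k/r)&-g_k/r\end{pmatrix}.
$$
For $2\delta_k<r<3\delta_k$, the diagonal entries are at most $-3\lambda_k/2$, and the other entries have absolute value at most $3\lambda_k/2$. So the matrix is nonpositive there. Elsewhere it is diagonal with entries at most $1$.

Integrate along segments for the partial sums, and pass to the limit. This gives
$$
(y-y')\cdot\big(F(\xi,y)-F(\xi,y')\big)\le|y-y'|^2. \tag{30}
$$
Thus (A1)–(A3) hold, and so do the hypotheses of [D], with $\sigma=\sqrt2$, $c=0$ and $f=F$. The limit system has $\bar a=1$ and $\bar F(y)=\int_0^1F(\xi,y)\,d\xi$. In particular $\bar F(y_k)=0$, and $\bar F$ satisfies (30).

**Constant initial data.** Let $y_k+v_k$ solve (1) with $\varepsilon=\varepsilon_k$ and initial value $y_k$. By uniqueness, $v_k$ is $\varepsilon_k$-periodic in $x$. We claim that $\|v_k\|_\infty>\delta_k/4$ for large $k$.

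Suppose not, and drop the index $k$. Then
$$
\partial_tv=v_{xx}+4\pi^2\varepsilon^{-1}s(x/\varepsilon)+i\lambda\,s(x/\varepsilon)\,v .
$$
Let $m_0(t)$ and $m_1(t)$ be the means over a period of $v$ and of $s(x/\varepsilon)v$. Since $\lambda|v|\le1$,
$$
m_0'=i\lambda m_1,\qquad m_1'=-4\pi^2\varepsilon^{-2}m_1+2\pi^2\varepsilon^{-1}+O(1).
$$
Therefore $m_1=\frac\varepsilon2\big(1-\exp(-4\pi^2t/\varepsilon^2)\big)+O(\varepsilon^2)$, and
$$
|m_0(1)|=\lambda\varepsilon\big(\tfrac12+O(\varepsilon)\big)=\delta\big(\tfrac12+O(\varepsilon)\big)>\delta/4 .
$$
This contradiction proves the claim.

**A single initial datum.** Take $H$ bounded and Lipschitz, with $|H|\le\sup_k|y_k|$ and $H=y_k$ on disjoint intervals $I_k$. By (30), both $|u^{\varepsilon_k}-y_k-v_k|^2$ and $|u-y_k|^2$ are bounded subsolutions of $\partial_t\psi=\psi_{xx}+2\psi$. Their initial value $|H-y_k|^2$ is uniformly bounded and vanishes on $I_k$.

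If $I_k$ is long enough, the heat kernel formula shows that both are at most $(\delta_k/16)^2$ on $[0,1]\times I_k'$, where $I_k'$ is the central unit interval of $I_k$. By periodicity, $|v_k|>\delta_k/4$ somewhere in this set. Hence
$$
\|u^{\varepsilon_k}-u\|_\infty\ge\delta_k/8=\delta_\omega(\varepsilon_k)/8
$$
for all large $k$. ∎
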